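# A linear lower bound for deterministic broadcasting in radio networks with short messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic broadcasting in radio networks whose nodes know the labels of their neighbors. In 1987 Bar-Yehuda, Goldreich and Itai claimed that this task needs $\Omega(n)$ rounds on networks of diameter 3. Kowalski and Pelc refuted the claim, and the best published lower bound for constant diameter is the $\Omega(\sqrt n)$ of Brito and Vaya. We prove that the linear bound does hold when messages have $O(\log n)$ bits. More generally, for labels from a polynomial range, every protocol with $b$-bit messages, $b=\Omega(\log n)$, needs $\Omega(n\log n/b)$ rounds on some network of radius 2 and diameter at most 3. For radius 2 this is optimal up to a constant factor for all $b\le n^{1/3}$. The bound extends to zero-error randomized protocols in which the source must detect completion.

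The proof glues several executions on differently labeled copies of one dense graph into a single execution. In it, some nodes never receive the message, and the remaining nodes cannot tell that anything is wrong.

## 1 Introduction

Broadcasting is the task of delivering a message from one node, the *source*, to every node of a network. Its cost is usually measured in rounds, as a function of the number of nodes $n$ and the radius $D$. This paper concerns deterministic broadcasting in radio networks, in the setting where the subject began: each node knows its own label and the labels of its neighbors.

In this setting depth-first search broadcasts in $O(n)$ rounds, with one label in each message. The basic question is whether a small radius allows anything faster. We show that with messages of this size it does not, even for radius 2. We also determine how long the messages must be to gain a given factor on networks of radius 2, for all factors up to $n^{1/3}/\log n$.

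**Ad-hoc radio networks.** A radio network is an undirected graph whose nodes share a channel in synchronous rounds. A listening node receives a message when exactly one of its neighbors transmits. When two or more transmit, it receives nothing and cannot distinguish the collision from silence. Only the source and the nodes that have already received a message may transmit. This is the model of [6, 8, 13]. We add one parameter: a transmission carries at most $b$ bits besides the broadcast message and the label of its sender.

### 1.1 Related Work

Bar-Yehuda, Goldreich and Itai [6] gave a randomized protocol that runs in $O(D\log n+\log^2 n)$ rounds. They also claimed a deterministic lower bound of $\Omega(n)$ for diameter 3. Their argument is valid in a different model, where a collision may deliver one of the colliding messages [7].

For the standard model, Kowalski and Pelc [13] showed that the claim is false. They broadcast in $O(\log n)$ rounds on the networks of [6], in $O(n^{2/3}\log n)$ rounds on all networks of radius 2, and in $o(n)$ rounds whenever the diameter is $o(\log\log n)$. The last two protocols transmit long lists of labels. They also proved a lower bound of $\Omega(n^{1/4})$ for diameter 4. Brito and Vaya [8] raised the lower bound to $\Omega(\sqrt n)$ for radius 2 and $\Omega(\sqrt{nD})$ for radius $D$, and expressed the belief that it is far from optimal. When the whole topology is known, $\Omega(\log^2 n)$ rounds can still be necessary at radius 2 [2].

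Messages of logarithmic size are a standard assumption for randomized radio protocols (see [12]), and bounded messages have been studied for deterministic gossiping [9]. For broadcasting with known neighbors at constant radius, we know of no earlier lower bound above $\sqrt n$ in the standard collision model, for any message size. Our bound exceeds that of [8] whenever $b=o(\sqrt n\log n)$. It gives nothing new for longer messages.

## 2 Earlier arguments and outline of the proof

The hard networks of [6] and [8] hide a set $Z$ of nodes adjacent to an uninformed node. The protocol must make exactly one member of $Z$ transmit. Brito and Vaya prevent the source from helping: they replace its transmissions by an advice string, and keep only networks that share this string. A lower bound for selective families [10] finishes their proof.

Limiting the message size does not make these networks harder. Every member of $Z$ knows that it has an uninformed neighbor, and the $C_2$ networks of [8] can be served in $O(\sqrt n)$ rounds with no control information at all. For a linear bound, the members of $Z$ must not know that they are needed. Our proof arranges this in three steps.

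First, we run the protocol on a complete bipartite graph, joined to the source, under every labeling from a large family. In such a graph two transmitters on one side jam the entire other side. So $T$ rounds are summarized by a *record* of $O(bT)$ bits, which plays the part of the advice string of [8]. If $bT$ is a small multiple of $n\log n$, very many labelings share a record.

Second, we glue labelings with a common record. We cut all edges between a set $Z$ on one side and a set $J$ on the other. Each of the two sets gets new *hidden* neighbors in place of those it lost. Every old node then has exactly the input that it has under one of the labelings. If neither $Z$ nor $J$ ever contains exactly one transmitter, the hidden nodes never wake up and the old nodes notice nothing.

Third, we find labelings with this property. The difficulty is a circular dependence: the transmissions of $Z$ depend on the labels that replace $J$, and those of $J$ depend on the labels that replace $Z$. We resolve it in two ways. An encoding argument gives radius 2 for a polynomial label range. A rank argument over $GF(2)$ gives radius 3 for every label range.

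The gluing is a form of edge crossing, a technique used in wired models in [4, 1, 14]. The peeling step in Section 6 goes back to the hitting game of [6]. The rank argument is an instance of the linear algebra method [5].

### 2.1 Organization of the rest of the paper

Section 3 fixes the model and the notation. Section 4 states three lemmas and derives the lower bounds from them. Sections 5, 6 and 7 prove the lemmas. Section 8 gives the matching protocols.

## 3 The model and general definitions

A *network* is a connected undirected graph with at most $n$ nodes. The nodes have distinct labels from $\{0,\dots,N-1\}$, where $N\ge n$, and we identify a node with its label. Node $0$ is the source. The *radius* is the largest distance from the source.

**Definition 3.1.** A *$b$-bit protocol* works in rounds $0,1,2,\dots$ under the following rules.

1. The *input* of a node is its label and the set of labels of its neighbors. The protocol may depend on $n$, $N$ and $b$.
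2. In each round a node listens or transmits. A transmission consists of the broadcast message, the label of the sender, and a *control string* of at most $b$ bits.
3. A node receives a transmission if it listens and exactly one of its neighbors transmits. Otherwise it receives $\phi$.
4. The action of a node is a function of its input and its *history*, the sequence of what it received in all earlier rounds. In particular, it knows the round number.
5. A node other than the source listens until it has received a transmission.
6. Broadcast is *completed in $T$ rounds* if every node other than the source receives a transmission in one of the rounds $0,\dots,T-1$.

Logarithms are binary, and $[m]=\{1,\dots,m\}$. Throughout, $n\ge100$ and $b$ is an integer with $b\ge\log N$. Lower bounds for this range of $b$ apply all the more to shorter messages. If a protocol is designed for a restricted class of networks, we let a node listen in every situation for which no action is specified.

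### 3.1 Base networks

Put $m=\lfloor (n-1)/4\rfloor$ and $q=\lfloor (N-1)/(2m)\rfloor$. Then $q\ge\lfloor 2N/n\rfloor$, and so

$$m\ge0.24\,n,\qquad m-1\ge0.23\,n,\qquad q\ge N/n,\qquad q\ge\sqrt{2N/n}. \tag{1}$$

Fix pairwise disjoint sets $U_1,\dots,U_m,V_1,\dots,V_m$, each consisting of $q$ nonzero labels. A *labeling* is a pair $\lambda=(a,w)$ with $a\in U_1\times\dots\times U_m$ and $w\in V_1\times\dots\times V_m$. There are $q^{2m}$ labelings. We write $\Delta(a,a')=\{i: a_i\ne a'_i\}$, and define $\Delta(w,w')$ in the same way.

For $r\in\{2,3\}$, the *base network* $H_r(a,w)$ consists of the source, *side $A$* with nodes $a_1,\dots,a_m$, and *side $W$* with nodes $w_1,\dots,w_m$. The index of a node is its *position*. Every $a_i$ is adjacent to every $w_j$.

- In $H_2(a,w)$ the source is adjacent to both sides.
- In $H_3(a,w)$ the source is adjacent to side $W$ only.

The subscript $r$ bounds the radius of the hard network that we shall build.

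### 3.2 Records and fooling pairs

Fix a $b$-bit protocol, an integer $T\ge1$ and $r\in\{2,3\}$. Let $A_t(\lambda),W_t(\lambda)\subseteq[m]$ be the positions on the two sides that transmit in round $t$ when the protocol runs on $H_r(\lambda)$.

In each round we *list* the source if it transmits. On each side we list the two transmitters with the smallest positions, or all transmitters if there are fewer than two. The *record* of $\lambda$ gives, for each round $t<T$, the labels and control strings of the listed nodes.

In one round there are $2^{b+1}$ possibilities for the source, and at most $N2^{b+1}\le2^{2b+1}$ for each of the other four entries. Since $9b+5\le10b$,

$$\text{there are at most } 2^{10bT}\text{ different records.} \tag{2}$$

A set $Z\subseteq[m]$ is *$A$-safe* for $\lambda$ if $|A_t(\lambda)\cap Z|\ne1$ for all $t<T$. It is *$W$-safe* for $\lambda$ if $|W_t(\lambda)\cap Z|\ne1$ for all $t<T$.

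**Definition 3.2.** Labelings $(a,w')$ and $(a',w)$ form a *fooling pair* if

1. they have the same record;
2. $a\ne a'$ and $w\ne w'$;
3. $\Delta(a,a')$ is $A$-safe for $(a,w')$, and $\Delta(w,w')$ is $W$-safe for $(a',w)$.

## 4 Main theorems

The lower bounds combine three lemmas. The first turns a fooling pair into a hard network. The other two find fooling pairs.

**Lemma 4.1.** *Let $(a,w')$ and $(a',w)$ be a fooling pair.*

*(i) Suppose that $r=2$ and that $(a,w)$ has the same record as the pair. Then there is a network of radius 2 and diameter at most 3 on which broadcast is not completed in $T$ rounds. In this network the source has the same input, and the same history through round $T-1$, as in $H_2(a,w)$.*

*(ii) Suppose that $r=3$ and $w_1=w'_1$. Then there is a network of radius at most 3 on which broadcast is not completed in $T$ rounds.*

**Lemma 4.2.** *Let $\mathcal F$ be a set of labelings with a common record. If $|\mathcal F|>(4m)^{2m}q^{m+T}$, then $\mathcal F$ contains a fooling pair $(a,w'),(a',w)$ together with the labeling $(a,w)$.*

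**Lemma 4.3.** *Let $\mathcal F$ be a set of labelings with a common record. If $|\mathcal F|>2q^mN^{2T}$, then $\mathcal F$ contains a fooling pair.*

**Theorem 4.1.** *Let $N\ge n^4$. For every deterministic $b$-bit protocol there is a network of radius 2 and diameter at most 3 on which broadcast takes at least*

$$\frac{n\log N}{200\,b}$$

*rounds.*

**Proof.** Let $r=2$, and let $T$ be a positive integer with $200\,bT<n\log N$. (If there is none, the claim is trivial.) Let $\mathcal G$ be any set containing at least a quarter of all labelings. Here $\mathcal G$ may be the set of all labelings; the freedom is used in Corollary 4.2.

By (2), some $\mathcal F\subseteq\mathcal G$ with a common record has $|\mathcal F|\ge q^{2m}2^{-10bT-2}$. By (1), $q\ge N^{3/4}\ge n^3$. Hence $(4m)^{2m}\le n^{2m}\le q^{2m/3}$. Also $q^T\le2^{bT}$. So the hypothesis of Lemma 4.2 holds provided that $\frac m3\log q>11bT+2$. Indeed,

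$$\tfrac m3\log q\ \ge\ 0.06\,n\log N\ >\ 12\,bT\ \ge\ 11bT+2 .$$

Lemma 4.2 and Lemma 4.1(i) now give a network on which $T$ rounds do not suffice. ∎

**Theorem 4.2.** *Let $N\ge n$. For every deterministic $b$-bit protocol there is a network of radius at most 3 on which broadcast takes at least*

$$\frac{n\log(2N/n)}{200\,b}$$

*rounds.*

**Proof.** Let $r=3$, and let $T$ be a positive integer with $200\,bT<n\log(2N/n)$. Consider the $q^{2m-1}$ labelings with one fixed value of $w_1$. By (2), at least $q^{2m-1}2^{-10bT}$ of them have a common record. Since $N^{2T}\le2^{2bT}$, Lemma 4.3 applies provided that $(m-1)\log q>12bT+1$. By (1),

$$(m-1)\log q\ \ge\ 0.115\,n\log(2N/n)\ >\ 23\,bT .$$

So there is a fooling pair with $w_1=w'_1$, and Lemma 4.1(ii) finishes the proof. ∎

The matching upper bounds are depth-first search [3, 6] and a version of the radius-2 protocol of [13] with its messages cut into pieces. Section 8 verifies that they work within the message bound.

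**Theorem 4.3.** *There are deterministic $b$-bit protocols that complete broadcast*

*(i) in $2n$ rounds on every network;*

*(ii) in $O\big((n/b+n^{2/3})\log N\big)$ rounds on every network of radius at most 2.*

Together, the three theorems determine the complexity up to constant factors in the following cases.

**Corollary 4.1.** *Let $N=\lceil n^c\rceil$ for a constant $c$.*

1. *If $c\ge4$ and $b=\Theta(\log n)$, then for every $D\ge2$ deterministic broadcasting on networks of radius at most $D$ takes $\Theta(n)$ rounds. For $D\ge3$ the same holds for every $c>1$.*
2. *If $c\ge4$ and $\log N\le b\le n^{1/3}$, then deterministic broadcasting on networks of radius at most 2 takes $\Theta(n\log n/b)$ rounds.*

In particular, for $c\ge4$ every protocol with the running time $O(n^{2/3}\log n)$ of [13] must use messages of $\Omega(n^{1/3})$ bits.

The proof also applies to randomized protocols that certify their result. Call a randomized protocol *zero-error acknowledged* if, on every network and with probability 1, the source halts, and does so only after broadcast is completed.

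**Corollary 4.2.** *Let $N\ge n^4$, and let $T$ be a positive integer with $200\,bT<n\log N$. For every zero-error acknowledged $b$-bit protocol there is a network of radius at most 2 on which the expected halting time exceeds $T/2$.*

**Proof.** Suppose not. Give every label its own random tape. For a setting of all the tapes, let $\mathcal G$ be the set of labelings $\lambda$ such that the source halts within $T$ rounds on $H_2(\lambda)$. By Markov's inequality, $\mathcal G$ contains at least half of the labelings in expectation. So it contains at least a quarter of them with probability at least $1/3$.

For each such setting of the tapes the protocol is deterministic. The proof of Theorem 4.1 gives a labeling $(a,w)\in\mathcal G$ and a network that the source cannot distinguish from $H_2(a,w)$ for $T$ rounds, on which broadcast is not completed in $T$ rounds. On this network the source halts too early. There are finitely many networks, so on one of them this happens with positive probability, a contradiction. ∎

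With error probability $1/n$, the protocol of [6] can stop after $O(\log^2n)$ rounds on these networks. So for $b=\Theta(\log n)$ there is an exponential gap between bounded error and zero error as well.

## 5 Gluing (Proof of Lemma 4.1)

Let $R$ be the common record, and put $Z=\Delta(a,a')$ and $J=\Delta(w,w')$. Both sets are nonempty.

### 5.1 The network

Start with $H_r(a,w)$, and call its nodes *visible*. Add the *hidden* nodes $a'_i$ for $i\in Z$ and $w'_j$ for $j\in J$. For every $(i,j)\in Z\times J$, replace the edge $a_iw_j$ by the three edges

$$a_iw'_j,\qquad w'_ja'_i,\qquad a'_iw_j .$$

Call the result $G$. Its labels are distinct, and it has at most $4m+1\le n$ nodes.

If $r=2$, every visible node other than the source is adjacent to the source, and every hidden node has a visible neighbor. Any two hidden nodes are adjacent or have a common neighbor. So $G$ has radius 2 and diameter at most 3.

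If $r=3$, then $1\notin J$, so every $a_i$ is adjacent to $w_1$. All visible nodes are then within distance 2 of the source, and $G$ has radius at most 3.

To each visible node we assign a *reference network*.

| Node | Its neighbors in $G$ other than the source | Reference network |
|---|---|---|
| $a_i$ with $i\in Z$ | $w'_1,\dots,w'_m$ | $H_r(a,w')$ |
| $a_i$ with $i\notin Z$ | $w_1,\dots,w_m$ | $H_r(a',w)$ |
| $w_j$ with $j\in J$ | $a'_1,\dots,a'_m$ | $H_r(a',w)$ |
| $w_j$ with $j\notin J$ | $a_1,\dots,a_m$ | $H_r(a,w')$ |
| source, $r=2$ | $a_1,\dots,a_m,w_1,\dots,w_m$ | $H_2(a,w)$ |
| source, $r=3$ | $w_1,\dots,w_m$ | $H_3(a',w)$ |

Recall that $a_i=a'_i$ for $i\notin Z$ and $w_j=w'_j$ for $j\notin J$. Therefore each visible node occurs in its reference network, and has the same input there as in $G$. Every reference network has record $R$.

### 5.2 The execution

We prove the following by induction on $t\le T$.

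*Before round $t$ of the execution on $G$, every visible node has the same history as in its reference network, and every hidden node has received only $\phi$.*

This is trivial for $t=0$. Assume it for some $t<T$. In round $t$ every visible node then acts as in its reference network, and every hidden node listens, by rule 5. Regard the source as a third side, consisting of one node. We make two observations.

**(a)** *Every node listed by $R$ in round $t$ is visible and transmits its recorded string. In $G$ it is adjacent to all visible nodes on the sides that are adjacent to its own side in the base network.*

For the source this is clear. Suppose that $R$ lists a label from $U_i$. This label occurs in both $H_r(a,w')$ and $H_r(a',w)$, so it equals both $a_i$ and $a'_i$. Hence $i\notin Z$, and no edge at this node was removed. Its reference network has record $R$, so it transmits the recorded string. Side $W$ is symmetric.

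**(b)** *If $R$ lists fewer than two nodes of a side in round $t$, then no other node of that side transmits in $G$.*

Such a node would transmit in its reference network too. It would then be listed in the record of that network, which is $R$.

Now let $v$ be a visible node that listens, and consider a side adjacent to it. If $R$ lists fewer than two nodes of this side, they are exactly the transmitting neighbors of $v$ on that side. If $R$ lists two, then $v$ has at least two transmitting neighbors on that side. These statements hold in $G$ by (a) and (b), and they hold in the reference network of $v$ by the definition of the record. So $v$ receives the same thing in both networks. A visible node that transmits receives $\phi$ in both.

Finally, consider a hidden node $w'_j$. Its visible neighbors are the nodes $a_i$ with $i\in Z$, and they all act as in $H_r(a,w')$. So it has $|A_t(a,w')\cap Z|$ transmitting neighbors, and this number is not 1. Likewise, a hidden node $a'_i$ has $|W_t(a',w)\cap J|\ne1$ transmitting neighbors. All hidden nodes therefore receive $\phi$. This completes the induction and proves the lemma. ∎

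**Remarks.** The induction preserves whether a visible listener has zero, one or several transmitting neighbors. So the lower bounds remain true with collision detection, as long as rules 5 and 6 are kept.

One may also attach any number of new leaves to a hidden node, since no visible node is affected. At the cost of one more unit of radius, the bounds therefore hold when the protocol knows the exact number of nodes. In particular, $\Omega(n/b)$ rounds are needed at radius 4 even if the set of labels is known to be exactly $\{0,\dots,n-1\}$.

## 6 Procedure Shrink (Proof of Lemma 4.2)

Suppose that $\mathcal F$ contains no fooling pair $(a,w'),(a',w)$ with $(a,w)\in\mathcal F$. We show that every member of $\mathcal F$ then has a short description.

Call a pair $(Z,J)$ of subsets of $[m]$ *safe* for a labeling if $Z$ is $A$-safe and $J$ is $W$-safe for it. Let $\lambda=(a,w)\in\mathcal F$, and let $(Z,J)$ be safe for $\lambda$. Define two *predictions*.

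- $w^*$ is the lexicographically first $\tilde w$ such that $(a,\tilde w)\in\mathcal F$, the pair $(Z,J)$ is safe for $(a,\tilde w)$, and $\tilde w_j=w_j$ for all $j\notin J$.
- $a^*$ is the lexicographically first $\tilde a$ such that $(\tilde a,w)\in\mathcal F$, the pair $(Z,J)$ is safe for $(\tilde a,w)$, and $\tilde a_i=a_i$ for all $i\notin Z$.

Both exist, since $w$ and $a$ are candidates. The protocol and $\mathcal F$ are fixed, so $w^*$ is determined by $Z$, $J$, $a$ and the labels $w_j$ with $j\notin J$. The symmetric statement holds for $a^*$.

**Lemma 6.1.** *If $Z$ and $J$ are nonempty, then $w^*_j=w_j$ for some $j\in J$, or $a^*_i=a_i$ for some $i\in Z$.*

**Proof.** Otherwise $\Delta(w,w^*)=J$ and $\Delta(a,a^*)=Z$. Then $(a,w^*)$ and $(a^*,w)$ form a fooling pair in $\mathcal F$, and $(a,w)\in\mathcal F$. This contradicts our assumption. ∎

Apply the following procedure to each $\lambda=(a,w)\in\mathcal F$. Whenever there is a choice, take the smallest position.

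> **Procedure Shrink**$(\lambda)$
>
> Set $Z:=[m]$ and $J:=[m]$. While both sets are nonempty, perform the first step that applies.
>
> 1. If $A_t(\lambda)\cap Z=\{i\}$ for some $t<T$, remove $i$ from $Z$.
> 2. If $W_t(\lambda)\cap J=\{j\}$ for some $t<T$, remove $j$ from $J$.
> 3. If $w^*_j=w_j$ for some $j\in J$, remove $j$ from $J$.
> 4. If $a^*_i=a_i$ for some $i\in Z$, remove $i$ from $Z$.

Steps 1 and 2 are the *peeling* steps. When neither applies, the current pair $(Z,J)$ is safe for $\lambda$. The predictions for this pair are then defined, and by Lemma 6.1 step 3 or step 4 applies. So the procedure stops after at most $2m-1$ steps, with one of the two sets empty.

The *trace* of $\lambda$ lists, in order, the type of each step and the position that it removed. Each entry has $4m$ possible values, so there are at most $(4m)^{2m}$ traces.

**Lemma 6.2.** *At most $q^{m+T}$ members of $\mathcal F$ have the same trace.*

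**Proof.** Fix a trace, and suppose that it ends with $J=\emptyset$. The other case is symmetric.

A step of type 2 makes one of the $T$ sets $W_t(\lambda)\cap J$ empty, and this set stays empty. So there are at most $T$ steps of type 2. We claim that $\lambda$ is determined by the trace, the vector $a$, and the labels $w_j$ at the positions removed by these steps. There are at most $q^{m+T}$ choices for the last two items, so the claim proves the lemma.

Recover the labels $w_j$ in the order in which their positions leave $J$. If $j$ leaves by a step of type 2, then $w_j$ is given. If it leaves by a step of type 3, the trace tells us the sets $Z$ and $J$ just before that step. We know $a$, and we have already recovered all labels of $w$ outside $J$. So we can compute $w^*$, and $w_j=w^*_j$. Every position eventually leaves $J$, so this recovers all of $w$. ∎

It follows that $|\mathcal F|\le(4m)^{2m}q^{m+T}$, contrary to the hypothesis. This proves Lemma 4.2. ∎

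## 7 The rank argument (Proof of Lemma 4.3)

Choose greedily a maximal sequence $\lambda^k=(a^k,w^k)$, $k=1,\dots,p$, of members of $\mathcal F$ in which the $a^k$ are pairwise distinct and the $w^k$ are pairwise distinct. Each choice rules out at most $2q^m$ labelings. Hence

$$p\ \ge\ \frac{|\mathcal F|}{2q^m}\ >\ N^{2T}.$$

For each $t<T$ define two $p\times p$ matrices over $GF(2)$:

$$P_t[k,l]=1+\big|A_t(\lambda^k)\cap\Delta(a^k,a^l)\big|,\qquad Q_t[k,l]=1+\big|W_t(\lambda^l)\cap\Delta(w^k,w^l)\big| .$$

For a label $u\in U_i$, let $e_u\in GF(2)^p$ be the vector whose $l$-th entry is 1 exactly when $a^l_i=u$. Row $k$ of $P_t$ equals

$$\mathbf 1+\sum_{i\in A_t(\lambda^k)}\ \sum_{u\in U_i\setminus\{a^k_i\}}e_u ,$$

where $\mathbf 1$ is the all-ones vector. So $P_t$ has rank at most $mq+1\le N$. The same argument, applied to columns, shows that $Q_t$ has rank at most $N$.

Let $M$ be the entrywise product of these $2T$ matrices. The rank of an entrywise product is at most the product of the ranks: expand each factor as a sum of rank-one matrices and multiply out. So $M$ has rank at most $N^{2T}<p$.

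All diagonal entries of $M$ equal 1, and $M$ cannot be the identity matrix. Hence $M[k,l]=1$ for some $k\ne l$. For this pair and every $t<T$, the numbers

$$\big|A_t(\lambda^k)\cap\Delta(a^k,a^l)\big|\qquad\text{and}\qquad\big|W_t(\lambda^l)\cap\Delta(w^k,w^l)\big|$$

are even, and so differ from 1. Thus $(a,w')=\lambda^k$ and $(a',w)=\lambda^l$ form a fooling pair. ∎

## 8 Matching protocols (Proof of Theorem 4.3)

### 8.1 Arbitrary networks

A token starts at the source. In each round only its holder transmits, and the control string names the next holder. There are no collisions, so the holder knows which of its neighbors have held the token: they are the ones it has heard.

The holder passes the token to a neighbor that has not yet held it, if there is one. Otherwise it returns the token to the node from which it first received it, or stops if it is the source. This is a depth-first traversal, and it takes at most $2(n-1)$ rounds.

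### 8.2 Networks of radius 2

We use two known families of subsets of $\{0,\dots,N-1\}$ [10, 11].

- For $k\le N$ there is a *$k$-selective* family of size $O(k\log N)$. Every nonempty set of at most $k$ labels meets some member of the family in exactly one element.
- For $d\le N$ there is a *strongly $d$-selective* family of size $O(d^2\log N)$. For every set $S$ of at most $d$ labels and every $x\in S$, some member meets $S$ in exactly $\{x\}$.

A set of nodes *runs* a family if, in the $i$-th round, those in the $i$-th member transmit. We may use control strings of $O(b)$ bits, by repeating each round a constant number of times.

Let $X$ be the set of neighbors of the source, and $Y$ the set of nodes at distance 2. Each $x\in X$ maintains a set $L(x)$ of some of its neighbors in $Y$.

The source can select a node of $X$ with a given locally checkable property, or learn that there is none, in $O(\log N)$ rounds. This is binary search with the echo test of [13]. Let $x_0$ be the smallest label in $X$. The source names an interval of labels. Then $x_0$ transmits whether it lies in the interval and has the property, and every other such node of $X$ transmits at the same time. The source hears $x_0$ exactly when there is no other such node.

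**Sweep$(\theta)$.** While some $x\in X$ has $|L(x)|>\theta$, the source selects one. This node transmits $L(x)$ while all other nodes listen, and the source then repeats the list. We say that these labels are *announced*. Every node of $X$ deletes them from its own set.

An announced node receives the broadcast message from $x$ and learns that it was announced. No label is announced twice. So a sweep with $p$ iterations takes $O((p+1)\log N+n\log N/b)$ rounds.

Let $d=\lceil n^{1/3}\rceil$ and $k=d^2$. The protocol has five stages. Each is padded to its worst-case length, so all nodes know when it begins. Nodes listen unless told otherwise.

1. The source transmits the list $X$. Each $x\in X$ sets $L(x)$ to its set of neighbors in $Y$.
2. Run Sweep$(d)$, which has at most $n/d$ iterations. Let $Y'$ be the set of nodes of $Y$ that were not announced. Now $L(x)$ is the set of neighbors of $x$ in $Y'$, and $|L(x)|\le d$.
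3. The nodes of $X$ run a $k$-selective family. This informs every node of $Y'$ with at most $k$ neighbors in $X$. There are at most $nd$ edges between $X$ and $Y'$, so at most $nd/k=n/d$ nodes of $Y'$ remain uninformed.
4. The nodes of $Y'$ that were informed before this stage run a strongly $d$-selective family. Each $x\in X$ hears all of its neighbors among them, and deletes them from $L(x)$.
5. Run Sweep$(0)$. The labels left in the sets $L(x)$ are exactly those of the nodes that were uninformed after stage 3. So there are at most $n/d$ iterations, and all these nodes are announced.

Every node is now informed. The total number of rounds is

$$O\big((n/b+n/d+k+d^2)\log N\big)=O\big((n/b+n^{2/3})\log N\big). \qquad ∎$$
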